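\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}

\title{A Universal Variety in Computer Vision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The image variety is the closure of the set of all $m$-tuples of pictures of
$n$ points in space, taken by unknown cameras. We prove that, whenever pictures
admit no reconstruction, a bounded number of views of a bounded number of points
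already admit none. The image variety obeys the same principle on pictures in
general position. Its boundary, however, is universal: the closed image of any
polynomial map computed in $s$ steps is a linear slice, with $m,n=O(s)$.
Hence its equations have exponential degree, and bundle adjustment with complete
data is NP-hard to approximate within any factor.
\end{abstract}
\maketitle

\section{Introduction}

{\em Structure from motion} is the task of recovering both a scene and the
cameras that observed it from pictures alone \cite{HZ}. By a {\em camera} we mean
a $3\times4$-matrix of rank $3$; its kernel is a point of $\PP^3$, the
{\em center}. Photographing $n$ points with $m$ cameras defines the rational map
\begin{equation}\label{eq:phi}
\phi\,:\,(\PP^{11})^m\times(\PP^3)^n\dashrightarrow(\PP^2)^{m\times n},\qquad
(A,q)\mapsto(A_iq_j).
\end{equation}
We call an element $p=(p_{ij})$ of the target an {\em array}, and its rows
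{\em pictures}. A {\em reconstruction} of $p$ consists of cameras $A_i$ and
vectors $q_j$ such that each $A_iq_j$ is non-zero and represents $p_{ij}$.
The {\em image variety} $X_{m,n}$ is the closure of the set of arrays that have
a reconstruction. We ask which arrays can be reconstructed, and which equations
define $X_{m,n}$.

When the cameras are known, the equations involve at most four views
\cite{HA}. Aholt, Sturmfels and Thomas \cite{AST} showed that they form a
universal Gr\"obner basis for generic cameras, and they used a Hilbert scheme to
let the cameras move. The case of known points is treated in \cite{CDL}.
The variety $X_{m,n}$, where neither is known, is the bottom node of the atlas of
Agarwal, Duff, Lieblich and Thomas \cite{ADLT}, and its equations are left open
there. Earlier answers concern few views. The existence of a reconstruction
for $m=2$ is settled in \cite{ALST,Lee}, and Alstad, Duff and Katzman \cite{ADK}
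found the ideal for three cameras $\PP^2\dashrightarrow\PP^1$.
One might expect bounded equations for all $m$ and $n$, since Draisma, Eggermont,
Farooq and Meier \cite{DEFM} proved this for {\em polynomial} maps with the
symmetry of (\ref{eq:phi}).

Section 2 establishes a local-to-global principle. There is a constant $N$,
independent of $m$ and $n$, such that an array has a reconstruction as soon as
all its subarrays of size at most $N\times N$ do. No genericity is assumed.
It follows that the existence of a reconstruction is decidable in polynomial time.
In Section 3 we prove the same principle for $X_{m,n}$, provided the points in
each picture are in general position.

Without that proviso the answer is entirely different. Section 4 studies cameras
that degenerate so as to see only a thin slit around a plane. These are the tool
for our main result (Theorem \ref{thm:main}), proved in Section 5:
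the closed image of {\em every} polynomial map computed by $s$ arithmetic
operations is a linear slice of $X_{m,n}$, where $m,n=O(s)$.

Section 6 draws the consequences. Any system of equations for $X_{n,n}$ needs
degree $2^{\Omega(n)}$, and so do the other three bundle adjustment varieties in
\cite{ADLT}. No fixed number of views suffices to define $X_{m,n}$. Testing
membership in it is as hard as testing membership in the closed image of an
arbitrary polynomial map. Finally, the optimal reprojection error is NP-hard to
approximate even when every camera sees every point. Nist\'er, Kahl and
Stew\'enius \cite{NKS} had proved NP-hardness with missing data.

Throughout, either $K$ is an algebraically closed field and closures are Zariski
closures, or $K=\RR$ and closures are Euclidean closures.

\section{A Local-to-Global Principle}

We write $I\times J$ for the subarray with rows $I$ and columns $J$. An array is in
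{\em general position} if, in each picture, the points are distinct and no three
are collinear. A {\em weak reconstruction} consists of cameras $A_i$ and non-zero
vectors $q_j$ with $A_iq_j\in Kp_{ij}$, such that each camera annihilates $q_j$
for at most one index $j$. This variant is needed in Section 3.

\begin{theorem}\label{thm:local}
There is a constant $N$, independent of $m$ and $n$, such that:
\begin{enumerate}
\item[(a)] An array has a reconstruction if and only if every subarray with at
most $N$ rows and $N$ columns has one.
\item[(b)] The same holds for weak reconstructions of arrays in general position.
\end{enumerate}
\end{theorem}

We use three lemmas. A subset of $K^r$ has {\em complexity} $t$ if it is defined
by a Boolean combination of at most $t$ polynomial equations of degree at most $t$.
For algebraically closed fields, the first lemma is known in model theory as
the failure of Keisler's finite cover property \cite{Kei}.

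\begin{lemma}\label{lem:helly}
If finitely many sets $C_i\subseteq K^r$ of complexity $t$ have empty
intersection, then so does a subfamily whose size is bounded in terms of $r$ and~$t$.
\end{lemma}

\begin{proof}
Let $V\subseteq\bar K^r$ be an irreducible variety. We show by induction on
$\dim V$ that some subfamily, of size bounded in terms of $r,t$ and $\deg V$, has no
common point in $V(K)$. By B\'ezout's theorem, it suffices to find a polynomial $g$
of bounded degree, not identically zero on $V$, that vanishes on $V(K)$ or on some
$V(K)\cap C_i$.

Suppose $V(K)$ is Zariski dense in $V$. Then the formula for some $C_i$ fails at the
generic point of $V$. Let $g$ be the product of those polynomials in that formula
which are not identically zero on $V$. Otherwise $K=\RR$. If $V$ differs from its
complex conjugate, let $g$ be a suitable equation of degree $\le\deg V$ for the
conjugate. If not, then all real points of $V$ are singular. Project $V$ linearly,
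finitely and birationally onto a hypersurface. Singular points go to singular
points, so we take for $g$ a non-zero partial derivative of its equation.
\end{proof}

\begin{lemma}\label{lem:resect}
Let $q_1,\ldots,q_n$ be non-zero vectors in $K^3$ or in $K^4$, and let
$p_1,\ldots,p_n\in\PP^2$. Suppose that, for every set $T$ of at most $13$ indices,
some matrix of rank $3$ maps $q_j$ to $p_j$ for all $j\in T$. Then one such matrix
works for all $j$. The same is true in the weak sense.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the vector space of matrices $A$ with $Aq_j\in Kp_j$ for all $j$.
A minimal set $T$ of indices that cuts out $\mathcal M$ has
$|T|\le12-\dim\mathcal M$. The hypothesis gives $\mathcal M\neq0$, so $|T|\le11$.
We need $A$ to have rank $3$ and to satisfy $Aq_j\neq0$ for all $j$ or, in the weak
case, $(Aq_j,Aq_k)\ne0$ for all $j\neq k$. By the hypothesis for $T\cup\{j,k\}$,
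each of these open conditions holds somewhere on $\mathcal M$. Since $K$ is
infinite, they hold simultaneously.
\end{proof}

Given cameras $A_i$ for $i\in I_0$, we attach to each column $j$ the subspace
$$L_j\,=\,\{\,q\in K^4\,:\,A_iq\in Kp_{ij}\ \text{ for all }i\in I_0\,\}.$$
The column is {\em ambiguous} if $\dim L_j\ge2$. From now on, {\em bounded} means
bounded independently of the array.

\begin{lemma}\label{lem:core}
Suppose that $p$ has distinct columns and no reconstruction. Then there is a bounded
subarray $I_0\times J_0$ such that, for each of its reconstructions, at most one
column outside $J_0$ is ambiguous. The same holds for weak reconstructions when $p$
is in general position.
\end{lemma}

\begin{proof}
If $n\le6$ we take $I_0=\{1\}$ and $J_0=[n]$, so let $n\ge7$. Call two pictures
{\em equivalent} if they differ by a projective transformation. We first find two
rows, say $1$ and $2$, and a bounded set $J_0$ such that every reconstruction of
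$\{1,2\}\times J_0$ has distinct centers.

If $p_{ij}=H_ip_{1j}$ for invertible matrices $H_i$, then $A_i=[H_i\,|\,0]$ and
$q_j=(p_{1j},0)$ would be a reconstruction. So two pictures are inequivalent. By
Lemma \ref{lem:resect} they are inequivalent on a set $J_0$ of at most $13$ columns.
This set works, because cameras with equal centers take equivalent pictures.

In the weak case, equal centers give pictures that are equivalent {\em off one
column}. Suppose every two pictures of $p$ are so related, and transform each to agree
with picture $1$ off one column. If two of them differed from picture $1$ in distinct
columns $j$ and $k$, then an equivalence between them off one column would fix
$n-3\ge4$ points in general position. It would be the identity, although the two
pictures differ at both $j$ and $k$. Hence all pictures agree off a single column
$j$. Placing $q_j$ at the common center above gives a weak reconstruction, a
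contradiction. Thus two pictures remain inequivalent after deleting any column. Choose
at most $13$ columns on which they are inequivalent and, for each of these, another
such set that avoids it. Let $J_0$ be the union.

For two cameras with distinct centers, an ambiguous $L_j$ is the line joining the
centers, and this determines $p_{1j}$ and $p_{2j}$. So $I_0=\{1,2\}$ works unless two
columns $j,k$ agree in rows $1$ and $2$. This cannot happen in general position.
If it happens, the two columns differ in some row, say $3$. We add $3$ to $I_0$ and
$j,k$ to $J_0$. In any reconstruction, $q_j$ and $q_k$ then span the line through the
first two centers. They have distinct images under $A_3$, so the third center is off
that line, and no column is ambiguous.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:local}:}
We prove (a); for (b), read ``weak reconstruction'' throughout. Suppose $p$ has no
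reconstruction. Delete repeated columns and take $I_0\times J_0$ from Lemma
\ref{lem:core}. For a bounded set $J\supseteq J_0$, consider the following conditions
on a tuple $\theta=\bigl((A_i)_{i\in I_0},(q_j)_{j\in J}\bigr)$:
\begin{enumerate}
\item[(i)] $\theta$ is a reconstruction of $I_0\times J$.
\item[(ii)] For each $j\notin J$: the column $j$ is not ambiguous.
\item[(iii)] For each row $i$ and each set $T$ of at most $13$ columns: either some
column in $T\backslash J$ is ambiguous, or $\{i\}\times T$ has a reconstruction that
uses the given $q_j$ for $j\in T\cap J$ and some $q_j\in L_j$ for $j\in T\backslash J$.
\end{enumerate}
No $\theta$ satisfies them all. Indeed, each $L_j$ with $j\notin J$ would be spanned by
a single non-zero vector $q_j$, and Lemma \ref{lem:resect} would supply a camera for
every row.

Each condition has bounded complexity. To see this for (iii), note that in the absence
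of ambiguous columns it asks for an element of a $K$-linear space of matrices that
satisfies some open conditions. Such an element exists over $K$ if and only if it
exists over $\bar K$, where we may eliminate quantifiers, with the entries of $p$ as
parameters. By Lemma \ref{lem:helly}, a bounded number of the conditions are already
inconsistent.

First take $J=J_0$. Let $I_1\times J_1$ be a bounded subarray that contains
$I_0\times J_0$ and all indices in the inconsistent conditions. A reconstruction of it
satisfies (i) and the selected conditions (iii). So it has an ambiguous column in
$J_1\backslash J_0$, and therefore none outside $J_1$. Now take $J=J_1$, and obtain
$I_2\times J_2\supseteq I_1\times J_1$ in the same way. A reconstruction of
$I_2\times J_2$ would satisfy (i), all of (ii), and the selected conditions (iii).
Hence this bounded subarray has no reconstruction. The converse is clear. \qed

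\begin{corollary}\label{cor:poly}
Whether a rational array has a reconstruction over $\RR$, or over $\CC$, can be
decided in polynomial time.
\end{corollary}

\begin{proof}
There are $O((mn)^N)$ subarrays to test. By quantifier elimination, each test evaluates
one of finitely many fixed formulas.
\end{proof}

\section{Pictures in General Position}

We now pass to the closure. Let $F=K(\!(\eps)\!)$ and $R=K[\![\eps]\!]$, with maximal
ideal $\mm$. We write $|\cdot|$ for the $\eps$-adic absolute value, $\|\cdot\|$ for the
maximum norm, and $\equiv$ for congruence modulo $\mm$. The {\em limit} of a projective
point over $F$ is obtained by scaling it to norm $1$ and setting $\eps=0$. Scalars
outside $R$ have limit $\infty$. A {\em lift} of an array $p$ is a reconstruction over
$F$ of an array whose limit is $p$.

An array lies in $X_{m,n}$ if and only if it has a lift, and the lift can be chosen in
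any given dense Zariski open set of cameras and points. Likewise, $y$ lies in the
closed image of a polynomial map $f$ if and only if $y=\lim f(\xi)$ for some $\xi$ over
$F$. This is the usual curve criterion for closures. Over $\RR$ it is the curve
selection lemma \cite[Proposition 8.1.13]{BCR}, which joins any point in the closure of
a semialgebraic set to that set by an analytic arc.

\begin{theorem}\label{thm:general}
An array in general position lies in $X_{m,n}$ if and only if it has a weak
reconstruction. Hence it lies in $X_{m,n}$ if and only if all its subarrays of size at
most $N\times N$ lie in their image varieties.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{thm:local} (b).
A weak reconstruction becomes a lift when each camera with $A_iq_j=0$ is replaced by
$A_i+\eps B$, where $Bq_j$ represents $p_{ij}$.

Conversely, let $p\in X_{m,n}$. For $n\le4$ all pictures are equivalent, so assume
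$n\ge5$. Choose a lift in which $q_1,\ldots,q_5$ are the standard frame of $\PP^3$. The
limits satisfy $\bar A_i\bar q_j\in Kp_{ij}$. If $\bar A_i$ had rank $1$ or $2$, then,
by general position, its kernel would miss at most one or two of the $\bar q_j$,
respectively. In both cases $n-1$ of these points would be coplanar. This is impossible
because four of them belong to the frame. So each $\bar A_i$ has rank $3$.

We are done unless some $\bar A_i$ annihilates $\bar q_j$ and $\bar q_k$ for $j\ne k$.
In that case the two points coincide, so {\em every} limit camera annihilates both.
After a change of coordinates in $\GL_4(R)$ and a rescaling of the points, we have
$$A_1=[\,{\rm Id}\,|\,0\,],\qquad A_i=[\,H_i\,|\,v_i\,],\qquad q_j=(u_j,z_j),$$
where $H_i\in\GL_3(R)$, $\|u_j\|=1$, and $|z_j|>1$ for at least two indices. Let $z$
be the second largest of the $z_j$ in absolute value. Choose $\lambda\in F$ with
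$$|\lambda|\,=\,\max\bigl(1/|z|,\|v_2\|,\ldots,\|v_m\|\bigr),$$
and replace $v_i$ by $v_i/\lambda$ and $z_j$ by $\lambda z_j$. This is another lift, and
its limit cameras have rank $3$. If $|\lambda|=\|v_i\|$ then $\bar A_1$ and $\bar A_i$
have distinct centers. If $|\lambda|=1/|z|$ then $\bar A_1$ annihilates at most one
point. Either way, the bad case no longer occurs.
\end{proof}

Thus, for algebraically closed $K$, a fixed finite list of equations and their
relabelings cut out every $X_{m,n}$ among arrays in general position.

\section{Degeneration to Slit Cameras}

Consider a camera whose rows are linear forms $\ell/\eps,\mu,\nu$. In the limit, it
sends every point off the plane $\{\ell=0\}$ to $(1{:}0{:}0)$. It resolves only the
points in a slit around that plane, and so it behaves like a camera with missing data.
Such limits are related to Mustafin varieties \cite{CHSW} and to the degeneration in
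\cite[\S5]{AST}. Valuations are used to record incidences in a similar way in the
study of Kapranov rank \cite{DSS}. We show that certain pictures can arise {\em only}
from slit cameras.

Suppose each column $q$ of an array is assigned a non-zero {\em base vector}
$\bar q\in K^4$. Repetitions are allowed. We assume that the four unit vectors and their
six pairwise sums occur. Fix a basis $\mu,\nu,\kappa,\kappa'$ of linear forms on $K^4$
with $\mu(\bar q)\neq0$ for all $q$. In a lift, the vector for column $q$ is denoted
$\tilde q$. We shall twice use that a quadratic form is zero if it vanishes on a basis
and on the pairwise sums of that basis.

\begin{lemma}\label{lem:pin}
Let the first two pictures be $(\mu:\nu:\kappa)(\bar q)$ and $(\mu:\nu:\kappa')(\bar q)$.
Every lift whose first two centers are distinct satisfies $\tilde q\equiv\bar q$ for all
$q$, after a change of coordinates in $F^4$ and a rescaling of the vectors $\tilde q$.
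\end{lemma}

\begin{proof}
The fundamental matrix \cite[\S9]{HZ} is a bilinear form $\Phi$ of rank $2$ with
$\Phi(A_1q,A_2q)=0$ on $F^4$. Scale it to norm $1$. Its reduction, evaluated at
$(\mu,\nu,\kappa)$ and $(\mu,\nu,\kappa')$, is a quadratic form that vanishes on all
base vectors, hence is zero. So we may assume
$\Phi\equiv\Phi_0$, where $\Phi_0(u,v)=u_0v_1-u_1v_0$. Since $\Phi$ has rank $2$,
elimination with its upper left $2\times2$-block gives matrices $U,V\equiv{\rm Id}$ with
$\Phi(u,v)=\Phi_0(Uu,Vv)$.

Replacing $A_1,A_2$ by $UA_1,VA_2$ changes no limits. Their rows $\alpha_i$ and $\beta_i$
now satisfy $\alpha_0\beta_1=\alpha_1\beta_0$. After scaling $A_2$, we get
$\beta_0=\alpha_0$ and $\beta_1=\alpha_1$. The forms $\alpha_0,\alpha_1,\alpha_2,\beta_2$
are independent because the centers are distinct. Choose coordinates in which they equal
$\mu,\nu,\kappa,\kappa'$, and scale so that $\mu(\tilde q)=\mu(\bar q)$. The two
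pictures then say that $\tilde q\equiv\bar q$.
\end{proof}

Let $a,b,c$ be columns whose base vectors span a three-dimensional space $H$ on which
$\mu$ and $\nu$ are independent. A {\em slit picture} along $a,b,c$ has the entries
$$\bigl(\rho(q):\mu(\bar q):\nu(\bar q)\bigr),\qquad\rho(q)\in K\cup\{\infty\},$$
where $\rho(q)=\infty$ stands for the point $(1{:}0{:}0)$. We require that
$\rho(q)=\infty$ whenever $\bar q\notin H$, and that $\rho$ vanishes at $a,b,c$ and at
three columns with base vectors $\bar a+\bar b$, $\bar a+\bar c$, $\bar b+\bar c$.

\begin{lemma}\label{lem:slit}
Consider a lift with $\tilde q\equiv\bar q$ for all $q$. For each slit picture along
$a,b,c$ in the array, there is a scalar $w\in F^*$ such that
$$\rho(q)\,=\,\lim\,\det(\tilde a,\tilde b,\tilde c,\tilde q)/w
\qquad\text{whenever }\bar q\in H.$$
\end{lemma}

\begin{proof}
Let $\ell_0,\ell_1,\ell_2$ be the rows of the camera, and pick a column $t$ with
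$\bar t\notin H$. Then $\tilde a,\tilde b,\tilde c,\tilde t$ is a basis of $R^4$. Since
$\rho(t)=\infty$, we can scale so that $\ell_0(\tilde t)=1$, and then subtract
$\mm$-multiples of $\ell_0$ to get $\ell_1(\tilde t)=\ell_2(\tilde t)=0$. This changes
no limits. Write $(\ell_1,\ell_2)=wB$ with $\|B\|=1$. The reduction $\bar B$ vanishes on
$\bar t$, so it is non-zero on $H$.

At each of the six columns where $\rho$ must vanish, $\bar B(\bar q)$ is a multiple of
$(\mu,\nu)(\bar q)$. Hence the quadratic form $\bar B_1\nu-\bar B_2\mu$ is zero on $H$.
As $\mu$ and $\nu$ are independent on $H$, the restriction of $\bar B$ is a non-zero
scalar multiple of $(\mu,\nu)$. We absorb that scalar into $w$.

Next, $\rho=0$ at $a,b,c$ implies that $\ell_0$ maps $\tilde a,\tilde b,\tilde c$ into
$w\mm$. So $\ell_0$ agrees modulo $w\mm$ with the linear form
$\lambda=\det(\tilde a,\tilde b,\tilde c,\cdot)/\det(\tilde a,\tilde b,\tilde c,\tilde t)$.
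For $\bar q\in H$, the image of $\tilde q$ divided by $w$ therefore differs from
$(\lambda(\tilde q)/w,\mu(\bar q),\nu(\bar q))$ by an element of $\mm^3$. This gives
$\rho(q)=\lim\lambda(\tilde q)/w$. Finally, absorb the denominator of $\lambda$ into $w$.
\end{proof}

\section{The Universality Theorem}

A {\em program} computes polynomials from the variables and the constant $1$ by
additions, subtractions and multiplications. Its inputs and intermediate results are
called {\em gates}. We now come to our main result.

\begin{theorem}\label{thm:main}
Let $f:K^k\to K^r$ be computed by a program with at most $s$ gates, where $s\ge k+r$.
There is an $m\times n$ array $P(y)$, with $m,n=O(s)$, such that for all $y\in K^r$,
$$P(y)\in X_{m,n}\quad\Longleftrightarrow\quad y\in\overline{f(K^k)}.$$
The entries of $P(y)$ are constant, except that some in the last picture have the form
$(y_l:\alpha:\beta)$ with $\alpha\neq0$. All constants come from a finite set that is
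independent of $f$.
\end{theorem}

\begin{example}
Taking for $f$ the graph of a polynomial system with indeterminate coefficients, and
then fixing some coordinates of $y$, we see that every affine variety over $K$ is a
slice. The variety of $a\times a\times a$-tensors of border rank at most $b$ is a slice
with $m,n=O(a^3b)$. \qed
\end{example}

As in Mn\"ev's theorem \cite{Mnev}, we do arithmetic with von Staudt's ruler
constructions. There are two obstacles. Every camera sees every point, so the inputs
must be hidden; we make them infinitesimal. Also, a limit certifies incidences only
approximately, and the errors could swamp the output. To control them, all slits will
contain one point $o$ and exclude a nearby twin $o'$. Three further slits will force the
distance from $o$ to $o'$ to be negligible on the scale of the output.

A program is {\em homogeneous} if it starts from $x_0,\ldots,x_k$, each of degree $1$,
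and every other gate is a product of two earlier gates or a difference of two earlier
gates of equal degree. Degrees are counted formally, so a gate may be the zero
polynomial. All gates vanish at $x=0$.

\begin{lemma}\label{lem:hom}
There is a homogeneous program with $O(s)$ gates whose gates of maximal degree $D$ are
precisely
$$g_0=x_0^D\qquad\text{and}\qquad g_l=x_0^D\,f_l(x_1/x_0,\ldots,x_k/x_0)
\quad\text{for }l=1,\ldots,r.$$
\end{lemma}

\begin{proof}
Remove additions by means of $u+v=u-((u-u)-v)$. Run the program on the fractions
$x_h/x_0$, with $1=x_0/x_0$, keeping numerators and denominators separately. These have
equal degrees. Bring the outputs to the product of their denominators; using initial and
final partial products, this takes $O(r)$ multiplications. Discard all operations that do
not contribute to the resulting $r+1$ forms, and multiply each of those forms by $x_0$.
\end{proof}

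We now construct $P(y)$, starting with its columns. Write $\pt{u,v}=(1,u,v)$ for a point
of the plane, and $a\,b$ for the line through $a$ and $b$. Our list of planar points
begins with the frame $e_0=(1,0,0)$, $e_1=(0,1,0)$, $e_2=(0,0,1)$, $e=(1,1,1)$, followed by
$$d=(0,1,1)=e_0e\cap e_1e_2,\qquad\pt{1,0}=e_0e_1\cap e_2e,$$
and the inputs $\pt{x_h,x_h}$ on the line $e_0e$. For a gate $z=u-v$ we append the three
points on the left, and for a gate $z=uv$ those on the right:
\begin{align*}
\pt{u,v}&=e_2\pt{u,u}\cap e_1\pt{v,v}, & \pt{1,v}&=e_2e\cap e_1\pt{v,v},\\
\pt{z,0}&=d\,\pt{u,v}\cap e_0e_1, & \pt{u,z}&=e_0\pt{1,v}\cap e_2\pt{u,u},\\
\pt{z,z}&=e_2\pt{z,0}\cap e_0e, & \pt{z,z}&=e_1\pt{u,z}\cap e_0e.
\end{align*}
The last point is $\pt{1,g_0}=e_2e\cap e_1\pt{g_0,g_0}$. The pairs $a\,b$ in all these
formulas are the {\em construction lines}. In every formula, the two lines remain
well-defined and distinct at $x=0$, in any characteristic. We also need three {\em gauge
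lines}, each with a {\em guard}:
$$e_0e_1\ \text{ and }\ e_0e_2\ \text{ with guard }\pt{g_0,g_0},\qquad
d\,\pt{1,0}\ \text{ with guard }\pt{1,g_0}.$$
These three lines are not concurrent.

Embed the planar points in $K[x]^4$ with fourth coordinate zero. Append $o=(0,0,0,1)$, a
second copy $o'$ of it, and the vectors $a+b$, $a+o$, $b+o$ for each construction line or
gauge line $a\,b$. The entries $q$ of this list, with repetitions kept, are the columns of
$P(y)$. Their base vectors are $\bar q=q(0)$. We write $[a\,b\,c]$ for the determinant of
the first three coordinates of three vectors; it equals $\pm\det(a,b,o,c)$. A gauge line
$a\,b$ with guard $c$ has $[a\,b\,c]=\pm g_0$.

The base vectors include the unit vectors and their pairwise sums, and they lie in a
finite set independent of $f$. So we can fix general forms $\mu,\nu,\kappa,\kappa'$ as in
Section 4 once and for all, with rational coefficients if ${\rm char}\,K=0$. The rows of
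$P(y)$ are as follows.
\begin{enumerate}
\item The two pictures in Lemma \ref{lem:pin}.
\item For each construction line $a\,b$, a slit picture along $a,b,o$ with
$\rho(o')=\infty$. For $q\neq o'$ we set $\rho(q)=0$ if $[a\,b\,q]$ is the zero
polynomial, and $\rho(q)=\infty$ otherwise.
\item For each gauge line, the same picture, except that $\rho(o')=0$.
\item A slit picture along $e_0,e_1,o$. Here $\rho(q)=y_l$ if the third coordinate of $q$
is the gate $g_l$, where $y_0=1$. In the remaining cases, $\rho(q)=0$ if that coordinate
is the zero polynomial, and $\rho(q)=\infty$ otherwise.
\end{enumerate}
Each line has a constant point, so the third coordinate of any column is a constant plus
at most one gate. Thus $\rho(q)=\infty$ in (4) means that this coordinate has a non-zero
term of degree less than $D$.

\begin{lemma}\label{lem:complete}
If $y\in\overline{f(K^k)}$ then $P(y)\in X_{m,n}$.
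\end{lemma}

\begin{proof}
Substitute $x=\eps\zeta$, where $\zeta\in K^{k+1}$ is general. Every non-zero polynomial
$[a\,b\,q]$ stays non-zero, and its order in $\eps$ is its lowest degree. Let $M$ exceed
all these orders and $D$. Put $\tilde q=q(\eps\zeta)$ for $q\neq o'$, and
$\tilde o'=o+\eps^{2M}v$ for a general $v\in K^4$. Take the cameras $(\mu,\nu,\kappa)$ and
$(\mu,\nu,\kappa')$ for (1). For (2), (3) and (4) take, respectively,
$$\bigl(\eps^{-3M}[\tilde a\,\tilde b\,\cdot\,],\mu,\nu\bigr),\quad
\bigl(\eps^{-M}[\tilde a\,\tilde b\,\cdot\,],\mu,\nu\bigr),\quad
\bigl([e_0\,e_1\,\cdot\,]/g_0(\eps\zeta),\mu,\nu\bigr).$$
These have rank $3$ by the choice of $\mu$ and $\nu$. Each
$[\tilde a\,\tilde b\,\tilde o']$ has order exactly $2M$, which gives the prescribed
values of $\rho(o')$. We have thus lifted $P(y)$ for
$y=f(\zeta_1/\zeta_0,\ldots,\zeta_k/\zeta_0)$. Such $y$ are dense in $\overline{f(K^k)}$,
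and $X_{m,n}$ is closed.
\end{proof}

For the converse we must read inputs off an arbitrary scene. Project the scene from the
point labeled $o$, and use the projections of the points labeled $e_0,e_1,e_2,e$ as the
frame of the plane. Let $\xi_h$ be the ratio of the second to the first coordinate of the
point labeled $\pt{x_h,x_h}$. This is a projectively invariant rational function of the
scene.

\begin{lemma}\label{lem:sound}
Every lift of $P(y)$ whose first two centers are distinct satisfies $\xi_0\neq0$ and
$\,\lim f(\xi_1/\xi_0,\ldots,\xi_k/\xi_0)=y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pin} we may assume $\tilde q\equiv\bar q$ for all $q$. Let $\pi$ be the
projection onto the first three coordinates. Using a coordinate change and rescalings that
are congruent to the identity, we arrange that $\tilde o=o$ and that $\pi$ maps
$\tilde e_0,\tilde e_1,\tilde e_2,\tilde e$ exactly to $e_0,e_1,e_2,e$. Then all $\xi_h$
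lie in $\mm$. Set
$$\eta=\|\pi\tilde o'\|\qquad\text{and}\qquad\fa=\{z\in F:|z|\le\eta\}\subseteq\mm.$$

Let $c$ be a planar point that lies on a construction line $a\,b$ identically in $x$.
Picture (2) has $\rho(c)=0$ and $\rho(o')=\infty$, so Lemma \ref{lem:slit} gives
$$|[\tilde a\,\tilde b\,\tilde c]|\,<\,|w|\,<\,|[\tilde a\,\tilde b\,\tilde o']|\,\le\,\eta.$$
Hence all incidences in our construction hold over the local ring $R/\fa$.

We claim that for each planar point $c$ there is a unit $u_c\in1+\mm$ with
\begin{equation}\label{eq:ruler}
\pi\tilde c-u_c\,c(\xi)\,\in\,\fa R^3.
\end{equation}
This holds for the frame, and it holds for the inputs because they lie on $e_0e$ modulo
$\fa$. Now let $c=a\,b\cap a'b'$. By induction, the linear forms
$[a(\xi)\,b(\xi)\,\cdot\,]$ and $[a'(\xi)\,b'(\xi)\,\cdot\,]$ vanish at $\pi\tilde c$
modulo $\fa$. They are independent modulo $\mm$, so their common kernel in $(R/\fa)^3$ is
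free of rank one. It is generated by $c(\xi)$, since $c(0)\neq0$. This proves
(\ref{eq:ruler}), and $u_c\equiv1$ because $\tilde c\equiv\bar c$.

Next, let $a\,b$ be a gauge line with guard $c$. Picture (3) has $\rho(o')=0$ and
$\rho(c)=\infty$, and $\bar c$ lies on that line. Lemma \ref{lem:slit} and
(\ref{eq:ruler}) give
$$|[\tilde a\,\tilde b\,\tilde o']|\,<\,|[\tilde a\,\tilde b\,\tilde c]|\,\le\,
\max\bigl(|g_0(\xi)|,\eta\bigr).$$
The three gauge lines are not concurrent, so the three forms
$[\tilde a\,\tilde b\,\cdot\,]$ are the rows of a matrix in $\GL_3(R)$. For one of them,
the left side therefore equals $\eta$. We conclude that
\begin{equation}\label{eq:gauge}
\eta\,<\,|g_0(\xi)|.
\end{equation}
In particular, $\xi_0\ne0$.

Finally, let $z_l$ be the third coordinate of $\tilde c$ for $c=\pt{g_l,g_l}$. By
(\ref{eq:ruler}) and (\ref{eq:gauge}), the quotients $z_l/g_0(\xi)$ and
$g_l(\xi)/g_0(\xi)$ have the same limit. Lemma \ref{lem:slit}, applied to picture (4),
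gives a scalar $w$ with $\lim z_l/w=y_l$ for $l=0,\ldots,r$. The case $l=0$ shows that
$\lim g_0(\xi)/w=1$. Hence $\lim g_l(\xi)/g_0(\xi)=y_l$ for all $l$, as required.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:main}:}
Each gate contributes a bounded number of rows and columns, and the entries have the
stated form. Lemma \ref{lem:complete} gives one implication. If $P(y)\in X_{m,n}$, then it
has a lift with distinct centers, and Lemma \ref{lem:sound} shows that
$y\in\overline{f(K^k)}$. \qed

\section{Equations and Complexity}

Let $K$ be algebraically closed. The four {\em bundle adjustment varieties} of
\cite{ADLT} are the closure of the graph of $\phi$ and its projections that forget the
points, the cameras, or both. The last of these is $X_{m,n}$.

\begin{theorem}\label{thm:degree}
There is a constant $c>0$ such that, for all large $m$ and $n$, every set of
multihomogeneous polynomials that cuts out $X_{m,n}$ set-theoretically contains one of
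total degree at least $2^{c\min(m,n)}$. The same holds for the other three bundle
adjustment varieties.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to $f(x)=(x,x^{2^s})$. Repeating rows and columns does not
affect membership, so we can take $s$ proportional to $\min(m,n)$. On the plane of arrays
$P(y)$, the given polynomials cut out the curve $y_2=y_1^{2^s}$. One of them must restrict
to a non-zero multiple of $y_2-y_1^{2^s}$.

In the proof of Lemma \ref{lem:complete}, the limits of the points and cameras do not
depend on $\zeta$: a slit camera tends to the matrix whose only non-zero row is
$[\bar a\,\bar b\,\cdot\,]$. Adjoining these constants to $P(y)$ produces the same slice of
the other three varieties.
\end{proof}

\begin{remark}
The exponent is optimal for $X_{n,n}$ up to a logarithmic factor. In the Segre embedding,
$X_{m,n}$ is parametrized by forms of degree $2mn$ in $12m+4n$ variables, so it has degree
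at most $(2mn)^{12m+4n}$. Thus equations of degree $2^{O(n\log n)}$ cut out $X_{n,n}$.
The proof of Theorem \ref{thm:degree} also works in a general affine chart of $\PP^2$. So
the finiteness theorem of \cite{DEFM} does not extend from polynomial maps to rational
maps. \qed
\end{remark}

Let $\Gamma_m$ be the compactified camera space of \cite[\S6]{AST}, for $m\geq 2$. This is
the projective variety obtained as the closure, in a multigraded Hilbert scheme, of the
multiview ideals of $m$ cameras with distinct centers. Each $I\in\Gamma_m$ defines a
threefold $V(I)\subset(\PP^2)^m$.

\begin{proposition}\label{prop:hilb}
An array lies in $X_{m,n}$ if and only if all its columns lie on $V(I)$ for a single
$I\in\Gamma_m$.
\end{proposition}

\begin{proof}
The $n$-fold fiber product of the universal family is flat over $\Gamma_m$. So the part
lying over the multiview ideals is dense in it. That part projects onto a dense subset of
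$X_{m,n}$, and the projection is proper.
\end{proof}

With known cameras, four views suffice. There is no analogue for $X_{m,n}$.

\begin{corollary}
For every $k\ge2$ there is an array outside $X_{m,n}$, with $m>k$, any $k$ of whose
pictures form a point of $X_{k,n}$.
\end{corollary}

\begin{proof}
Fix a projective embedding of $\Gamma_k$. The condition that $V(I)$ contains a given column
is defined by forms of some fixed degree, and such forms lie in a vector space of finite
dimension $n_k$. By Proposition \ref{prop:hilb}, membership in $X_{k,n}$ is decided by the
subarrays with at most $n_k$ columns. If the assertion failed, all $X_{m,n}$ with $m>k$
would be cut out in bounded degree, contrary to Theorem \ref{thm:degree}.
\end{proof}

We turn to computation. {\em Approximate polynomial satisfiability} \cite{GSS} is the
problem of deciding whether $0\in\overline{f(\CC^k)}$, given a program for $f$. Tensor
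border rank is a special case.

\begin{theorem}\label{thm:aps}
Over $\CC$, membership of a rational array in $X_{m,n}$ is polynomial-time equivalent to
approximate polynomial satisfiability. Over $\RR$, it is hard for the existential theory
of the reals.
\end{theorem}

\begin{proof}
An array $p$ lies in $X_{m,n}$ if and only if $0$ is in the closed image of
$(A,q,\lambda)\mapsto(\lambda_{ij}A_iq_j-p_{ij})$. Conversely, to write down $P(0)$ we need
only decide which of the polynomials $[a\,b\,q]$ are zero. Suppose $f$ is given as a list
of terms, and use the program that computes the terms and adds them up. Then every gate has
few terms, and the tests take polynomial time.

A general program with $t$ gates reduces to this case. Introduce an unknown $z_a$ for the
$a$th gate. For each gate that is not an input, let $E_a$ be the appropriate one of
$z_a-1$, $z_a-(z_b\pm z_c)$ and $z_a-z_bz_c$. Replace $f$ by the map that lists all $E_a$,
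all $z_b^tE_a$, and the output unknowns. If $0$ is in the closed image of $f$, the same
holds for the new map. Conversely, suppose the new map has limit $0$ at $z\in F^t$, and
set $Z=\max(1,\|z\|)$. Then $|E_a|<Z^{-t}$. By induction on $a$, the true value $z_a^*$ of
the $a$th gate on the same inputs satisfies $|z_a-z_a^*|<Z^{a-t}\le1$. So the true outputs
have limit~$0$.

Over $\RR$, it is complete for the existential theory to decide whether homogeneous
polynomials have a common non-trivial zero \cite{MSch}. Append $\sum x_h^2-1$ to them. The
resulting map is proper, so its image is closed, and that image contains $0$ exactly when
such a zero exists.
\end{proof}

For an array with entries in $\RR^2\subset\PP^2$, the optimal {\em reprojection error} is
$${\rm err}(p)\,=\,\inf_{A,q}\,\max_{i,j}\,{\rm dist}(A_iq_j,\,p_{ij}),$$
where the distance is Euclidean. Bundle adjustment seeks to minimize this error, or the
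corresponding sum of squares. Over $\RR$, we have ${\rm err}(p)=0$ if and only if
$p\in X_{m,n}$.

\begin{theorem}\label{thm:gap}
There is an absolute constant $\delta>0$ such that it is NP-hard to distinguish
${\rm err}(p)=0$ from ${\rm err}(p)\ge\delta$. This holds even when all image points come
from a fixed finite set.
\end{theorem}

\begin{proof}
We reduce from positive one-in-three satisfiability \cite{TSch}. An instance asks for a
$0/1$ solution of clauses $x_a+x_b+x_c=1$, each in three distinct variables. Use a
homogeneous program with $g_0=x_0^3$ that computes, separately for each clause, the cubics
$$x_0x_h(x_h-x_0)\ \text{ for }h=a,b,c\qquad\text{and}\qquad x_0^2(x_0-x_a-x_b-x_c).$$
Let $p=P(0)$, moved into $\RR^2$ by a fixed rational projective transformation. If the
instance is satisfiable then ${\rm err}(p)=0$.

The rows and columns that belong to one clause, together with the common ones, form a copy
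of a fixed array $p^*$. For a general real scene, define a $0/1$ assignment by setting
$x_h=1$ when $\xi_h/\xi_0>1/2$. Consider the general real cameras and points, with the
labels of $p^*$, for which this assignment violates the clause. They form a semialgebraic
set. If their pictures came arbitrarily close to $p^*$, curve selection would give a lift
of $p^*$ inside that set. By Lemma \ref{lem:sound}, the ratios $\xi_h/\xi_0$ would then
converge to a $0/1$ solution of the clause, a contradiction. So their pictures stay at
distance at least $\delta$ from $p^*$, for some absolute $\delta>0$.

If ${\rm err}(p)<\delta$, then some general cameras and points achieve an error below
$\delta$. Their assignment satisfies every clause.
\end{proof}

Unless ${\rm P}={\rm NP}$, therefore, neither the optimal maximum error nor the optimal sum
of squares can be approximated within any factor in polynomial time. By Corollary
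\ref{cor:poly}, one can nevertheless decide in polynomial time whether the error zero is
{\em attained}.

We have not determined the best constants $N$ in Theorems \ref{thm:local} and
\ref{thm:general}; our proof gives large ones. Also, slit cameras are far from calibrated,
and we have not required points to lie in front of the cameras. It remains open whether
real calibrated cameras, or that sign condition, restore the local-to-global principle on
the whole closure.

\end{document}
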